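\documentclass{article}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\bp}{\ensuremath{\mathit{BP}}}
\newcommand{\mc}{\ensuremath{\mathit{MC}}}
\newcommand{\mov}{\mathit{mov}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Computing the Margin of Victory for the Bipartisan Set\\(and the Minimal Covering Set)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The margin of victory of an alternative in a tournament is the least number of
pairwise comparisons that must be reversed to turn it from a winner into a non-winner, or
vice versa. Its complexity is known for several tournament solutions, but has been open for
the bipartisan set (the support of the equilibrium of the tournament game) and for the
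minimal covering set. We settle both cases. For the bipartisan set, the problem is
NP-complete for winners as well as non-winners. In fact, in tournaments with $n$
alternatives it is NP-hard to distinguish a margin of at most $n^{\eps}$ from a margin of
at least $n^{1-\eps}$, for every $\eps>0$. As the margin is always below $n$, the trivial
approximation is essentially optimal. We prove the same for winners of the minimal covering
set. For non-winners of the minimal covering set, the margin can be computed in
quasi-polynomial time and is at least as hard to compute as the domination number of a
tournament.
\end{abstract}

\section{Introduction}

Many collective decisions rest on pairwise comparisons. Candidates are compared by majority
vote, teams play each other, and competing systems are judged side by side. The outcomes
form a tournament, and a \emph{tournament solution} selects its winners
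\citep{Lasl97,BBH16}. In practice, some of the outcomes may be mistaken or manipulated. One
would therefore like to know not only who wins, but also how many comparisons this verdict
depends on.

The \emph{margin of victory}, introduced for tournament solutions by \citet{BSS22}, measures
exactly this. It counts the edges that must be reversed to change the status of a given
alternative, and is related to the margin of victory in elections \citep{Xia12} and to
microbribery \citep{FHHR09}. \citet{BSS22} show that it can be computed in polynomial time
for the Copeland set and the top cycle, and that it is NP-hard to compute for the Banks set.
For the uncovered set, they give a polynomial-time algorithm for winners and a
quasi-polynomial one for non-winners. \citet{DoPe23} extend this line of work to weighted
tournaments. Other tournament solutions were left for future work. For some of them, such as
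the tournament equilibrium set, it is already intractable to decide who wins \citep{DiTe26}.
Two prominent solutions whose winners \emph{can} be found efficiently are the
\emph{bipartisan set} (\bp), which is the support of the maximal lottery of the tournament,
and the \emph{minimal covering set} (\mc). To our knowledge, the complexity of their margins
of victory has remained open.

The closest earlier result is due to \citet{BFC21}. They study tournaments in which some
edges are unspecified, and prove that it is NP-complete to decide whether these edges can be
oriented so that a given alternative is in \bp. This implies hardness of the margin of
victory if some edges may be declared irreversible. It says nothing about the standard
model, in which every edge can be reversed at unit cost. Indeed, their reduction depends on
exponentially small probabilities, and a single reversal can change an equilibrium
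completely.

In this paper, we show that the margin of victory for \bp\ is NP-hard to approximate within
a factor of $n^{1-\eps}$, both for winners and for non-winners. The same holds for winners of
\mc. These bounds are essentially tight, because a factor of $n-1$ is trivial. Non-winners of
\mc\ behave differently: their margin is at most $\log_2 n$, and computing it generalizes the
dominating set problem in tournaments.

Our reduction for \bp\ is built on the key idea of \citet{BFC21}. Like them, we represent
variables by two-vertex components of a cyclone, and we use a nested sequence of
three-cycles to give a distinguished vertex an arbitrarily small advantage. Their use of two
vertices with complementary dominions also reappears here. What is new is a way to protect
such a construction against almost linearly many arbitrary reversals. We add vertices that
are not played in the intended equilibrium, but that become profitable deviations as soon as
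probability is concentrated or misallocated.

The main text contains the results and the ideas behind them. Complete proofs of the two
reductions are given in the appendix.

\section{Examples}
\label{sec:examples}

In the game associated with a tournament, two players each pick a vertex, and a player wins
if her vertex dominates the other one. Consider the tournament with
$\{x,\bar x\}\succ b\succ c\succ\{x,\bar x\}$ and $x\succ\bar x$, together with a vertex $d$
that dominates $\bar x$ and $b$ only. The equilibrium is uniform on $\{x,b,c\}$. Against it,
$d$ earns $-\frac13$, so $d$ is not a \bp\ winner. Now reverse the edge between $x$ and
$\bar x$. Without $d$, the equilibrium is uniform on $\{\bar x,b,c\}$, and $d$ earns $\frac13$
against it. This makes $d$ a winner, so its margin is $1$. The edge between $x$ and $\bar x$
acts as a switch that moves a large amount of probability.

One might hope to protect all edges other than the switches by replacing vertices with many
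copies. The following example shows that this is not enough. Let $x\succ Y\succ z\succ x$,
where $Y$ is a regular tournament on $M\ge3$ vertices. Each vertex of $Y$ has probability
$\frac1{3M}$. Reverse a single edge, from $x$ to some $y\in Y$, and let $Y'$ be the set of
vertices in $Y$ that dominate $y$. Then $y\succ x\succ Y'\succ y$, and the new equilibrium
gives probability $\frac13$ to each of $y$, $x$, and $Y'$. However large $M$ is, one reversal
has turned a negligible copy into a heavy vertex, and has expelled $z$.

\section{Preliminaries}
\label{sec:prelims}

This section fixes notation and collects the known facts that we use. We write $[\nu]$ for
$\{1,\dots,\nu\}$.

\subsection{Tournaments}

A \emph{tournament} $T=(A,\succ)$ is an orientation of the complete graph on a set $A$ of
$n\ge2$ vertices. If $a\succ b$, we say that $a$ \emph{dominates} $b$. By $T-a$ we denote the
tournament obtained by deleting $a$. Let $g(a,b)=1$ if $a\succ b$, let $g(a,b)=-1$ if
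$b\succ a$, and let $g(a,a)=0$. For a probability distribution $p$, we write
$g(a,p)=\sum_b g(a,b)p(b)$ and $p(Y)=\sum_{b\in Y}p(b)$.

To \emph{replace} a vertex by a tournament means to substitute the vertices of that
tournament for it. They keep their edges among each other and inherit all edges of the
replaced vertex. The \emph{domination number} $\gamma(T)$ is the least size of a set
$S\subseteq A$ such that every vertex outside $S$ is dominated by a member of $S$.

\subsection{Solution Concepts}

Every tournament $T$ has a unique distribution $p_T$ with $g(a,p_T)\le0$ for all $a\in A$.
Moreover, $g(a,p_T)=0$ if and only if $p_T(a)>0$ \citep{LLL93,FiRy92}. We call $p_T$ the
\emph{equilibrium} of $T$. Its support is the \emph{bipartisan set} $\bp(T)$.

Equilibria are \emph{composition-consistent}: if a vertex is replaced by a tournament, then
its probability is divided according to the equilibrium of that tournament, and all other
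probabilities stay the same \citep{Lasl97}. We also need the following standard fact.

\begin{lemma}\label{lem:entry}
For every vertex $a$, we have $g(a,p_{T-a})\ne0$, and $a\in\bp(T)$ if and only if
$g(a,p_{T-a})>0$.
\end{lemma}

\begin{proof}
If $g(a,p_{T-a})\le0$, then $p_T=p_{T-a}$. Hence $a\notin\bp(T)$, and the inequality is
strict. Conversely, if $a\notin\bp(T)$, then $p_T$ is also the equilibrium of $T-a$, and so
$g(a,p_{T-a})<0$.
\end{proof}

Let $Q\subseteq A$ and $a\notin Q$. A vertex $b\in Q$ \emph{covers $a$ with respect to $Q$}
if $b\succ a$ and no $z\in Q$ satisfies $a\succ z\succ b$. The set $Q$ is a \emph{covering
set} if every vertex outside $Q$ is covered in this way. \citet{Dutt88} showed that there is
a covering set that is contained in all others. It is the \emph{minimal covering set}
$\mc(T)$. We use three of its properties \citep[see][]{Lasl97,BBH16}:
\begin{enumerate}
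\item[(M1)] $\bp(T)\subseteq\mc(T)$.
\item[(M2)] Every vertex in $\mc(T)$ reaches every other vertex by a path of length at most
two.
\item[(M3)] If $a\notin\mc(T)$, then $\mc(T)=\mc(T-a)$.
\end{enumerate}
Both \bp\ and \mc\ can be computed in polynomial time \citep{BrFi08}.

\subsection{Computational Problems}

\begin{definition}
Let $S\in\{\bp,\mc\}$. The \emph{margin} $\mov_S(a,T)$ is the least number of edges whose
reversal yields a tournament $T'$ such that $a$ belongs to exactly one of $S(T)$ and
$S(T')$.\footnote{\citet{BSS22} attach a negative sign to the margins of non-winners. We
omit the sign and treat the two cases separately.}
\end{definition}

We study the following decision problems, together with their approximation versions.
\begin{itemize}
\item \textbf{Margin of a Winner:} Given $T$, a vertex $a\in S(T)$, and an integer $b$, is
$\mov_S(a,T)\le b$?
\item \textbf{Margin of a Non-Winner:} Given $T$, a vertex $a\notin S(T)$, and an integer
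$b$, is $\mov_S(a,T)\le b$?
\end{itemize}
Both problems are in NP, since the set of reversed edges is a certificate. A vertex that
dominates all others is a winner, and a vertex that is dominated by all others is not.
Therefore $1\le\mov_S(a,T)\le n-1$, and reversing edges at $a$ is an
$(n-1)$-approximation.

\section{The Bipartisan Set}
\label{sec:bp}

We begin with non-winners.

\begin{theorem}\label{thm:bp-non}
The margin problem for non-winners of \bp\ is NP-complete. Moreover, for every
$\eps\in(0,\frac12)$, it is NP-hard to distinguish non-winners with margin at most $n^\eps$
from non-winners with margin at least $n^{1-\eps}$.
\end{theorem}

\begin{proof}[Proof sketch]
We reduce from \textsc{3Sat}. The \emph{core} of the tournament is a cyclone. Some
consecutive positions of it hold pairs of literals, which act as switches. One position holds
a nested sequence of three-cycles. All core vertices except the literals are replaced by large
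\emph{blocks}. The distinguished vertex $d$ earns a tiny positive payoff against the
equilibrium of the core, no matter how the switches are set.

Next, we add \emph{alarm} blocks, all of which dominate $d$. Each pair of alarm blocks
enforces one linear inequality on the probabilities of the core. These inequalities say that
all positions of the cyclone are equally likely, that the advantage of $d$ is tiny, and that
each clause receives enough probability. If the switches encode a satisfying assignment,
then no alarm is played and $d$ is a winner.

Now suppose that many arbitrary edges have been reversed. Wherever an alarm block is meant to
be tied with another block, we use the edges of a Paley tournament. Probability that is
concentrated on a single vertex would then be exploited by the alarm vertices that dominate
it. Hence all block vertices have small probability, and reversing edges at them has little
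effect. It follows that $d$ can only win if the alarms have almost no probability.

The edges among the literals are few, and we must assume that all of them can be reversed.
However, the remainder of the cyclone forces the pairs of literals to earn from each other
what they would earn in a transitive order. This is possible only if almost all probability
within each pair lies on one literal. These literals form a satisfying assignment.
\end{proof}

The result for winners follows from the \emph{local reversal symmetry} of \bp\
\citep{BBSS18}. \citet{BFC21} use the same step to pass between necessary and possible
winners.

\begin{theorem}\label{thm:bp-win}
The margin problem for winners of \bp\ is NP-complete. Moreover, for every
$\eps\in(0,\frac12)$, it is NP-hard to distinguish winners with margin at most $n^\eps$ from
winners with margin at least $n^{1-\eps}$.
\end{theorem}

\begin{proof}
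Let $\hat T$ arise from $T$ by reversing all edges at $a$. By Lemma~\ref{lem:entry}, we have
$a\in\bp(\hat T)$ if and only if $a\notin\bp(T)$. The operation $T\mapsto\hat T$ commutes
with reversing any given set of edges. Thus $\mov_{\bp}(a,\hat T)=\mov_{\bp}(a,T)$, and
Theorem~\ref{thm:bp-non} applies.
\end{proof}

\section{The Minimal Covering Set}
\label{sec:mc}

The minimal covering set lacks this symmetry, and the two margin problems turn out to be
quite different. We first consider winners. For the closely related uncovered set, their
margin can be computed in polynomial time \citep{BSS22}.

\begin{theorem}\label{thm:mc-win}
The margin problem for winners of \mc\ is NP-complete. Moreover, for every
$\eps\in(0,\frac12)$, it is NP-hard to distinguish winners with margin at most $n^\eps$ from
winners with margin at least $n^{1-\eps}$.
\end{theorem}

\begin{proof}[Proof sketch]
We start from a large Paley tournament. The argument used for Theorem~\ref{thm:bp-non} shows
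that almost all of its vertices stay in \bp, and hence in \mc, after many reversals. We can
therefore use these vertices to dictate which of the remaining vertices are able to cover
each other. Literals are again pairs joined by a switch. Each clause is represented by many
vertices, which can only be covered by a true literal of that clause. The distinguished
vertex is covered if and only if all clause vertices are.
\end{proof}

For non-winners, \mc\ behaves like the uncovered set. The greedy bound and the counting
argument in the next proof follow the treatment of the uncovered set by \citet{BSS22}.

\begin{theorem}\label{thm:mc-non}
If $a\notin\mc(T)$, then $\mov_{\mc}(a,T)\le\gamma(T-a)\le\log_2n$, and the margin can be
computed in time $n^{O(\log n)}$. If $a$ is dominated by all other vertices, then
$\mov_{\mc}(a,T)=\gamma(T-a)$.
\end{theorem}

\begin{proof}
Let $Q=\mc(T-a)$. Take a minimum dominating set of $T-a$, and exchange each of its members
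outside $Q$ for a vertex that covers it with respect to $Q$. This gives a set $S\subseteq Q$
with $|S|\le\gamma(T-a)$ such that every vertex of $Q\setminus S$ is dominated by a member of
$S$. Obtain $T'$ by making $a$ dominate all of $S$. If $a\notin\mc(T')$, then $\mc(T')=Q$ by
(M3), so some $b\in Q$ covers $a$. Then $b\notin S$, and some $z\in S$ satisfies
$a\succ z\succ b$ in $T'$, a contradiction. Hence the margin is at most $\gamma(T-a)$.
Greedily picking vertices of maximum out-degree shows that $\gamma(T-a)\le\log_2 n$. It thus
suffices to try all sets of at most $\log_2n$ edges.

Now let $a$ be dominated by all other vertices, and let $a\in\mc(T')$. For each edge on which
$T'$ differs from $T$, mark the endpoint that is dominated in $T'$. Consider an unmarked
vertex $z\ne a$. It dominates $a$ in $T'$, so by (M2) there is a path from $a$ to $z$ through
some vertex $y$. The first edge of this path has been reversed, and the second has not. So
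$y$ is marked and dominates $z$ in $T$. The marked vertices therefore dominate $T-a$, and at
least $\gamma(T-a)$ edges have been reversed.
\end{proof}

Consequently, the margin problem for non-winners of \mc\ is not NP-hard unless NP has
quasi-polynomial algorithms. On the other hand, it inherits from the dominating set problem
in tournaments both LOGSNP-hardness \citep{PaYa96} and W[2]-hardness with respect to $b$
\citep{DoFe95}.

\section{Conclusion}

Although the bipartisan set and the minimal covering set are easy to compute, it is hard to
tell how secure a place in them is. Unless P${}={}$NP, no efficient algorithm can separate
winners that are removed by $n^\eps$ reversals from winners that withstand fewer than
$n^{1-\eps}$ reversals of any kind. For the bipartisan set, the same applies to the distance
of a non-winner from winning. Since tournaments are a special case of weighted tournaments,
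our lower bounds for \bp\ also hold for the support of maximal lotteries in the weighted
setting.

Several questions remain. What is the complexity of the margin of victory for the Markov
set? Is the margin for \bp\ fixed-parameter tractable with respect to its value? Does
hardness persist if the tournament comes from a preference profile and changes must keep the
voters' rankings transitive?

\begin{thebibliography}{99}
\small

\bibitem[Brandt and Fischer(2008)]{BrFi08}
F.~Brandt and F.~Fischer. Computing the minimal covering set. \emph{Mathematical Social
Sciences}, 56(2), 2008.

\bibitem[Brandt et~al.(2016)]{BBH16}
F.~Brandt, M.~Brill, and P.~Harrenstein. Tournament solutions. In \emph{Handbook of
Computational Social Choice}, chapter~3. Cambridge University Press, 2016.

\bibitem[Brandt et~al.(2018)]{BBSS18}
F.~Brandt, M.~Brill, H.~G. Seedig, and W.~Suksompong. On the structure of stable tournament
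solutions. \emph{Economic Theory}, 65(2), 2018.

\bibitem[Breusch(1932)]{Breu32}
R.~Breusch. Zur Verallgemeinerung des Bertrandschen Postulates, da{\ss} zwischen $x$ und $2x$
stets Primzahlen liegen. \emph{Mathematische Zeitschrift}, 34, 1932.

\bibitem[Brill et~al.(2021)]{BFC21}
M.~Brill, R.~Freeman, and V.~Conitzer. Computing possible and necessary equilibrium actions
(and bipartisan set winners). arXiv:2104.14317, 2021. Short version in \emph{Proc.\ AAAI},
2016.

\bibitem[Brill et~al.(2022)]{BSS22}
M.~Brill, U.~Schmidt-Kraepelin, and W.~Suksompong. Margin of victory for tournament
solutions. \emph{Artificial Intelligence}, 302, 2022.

\bibitem[Davenport(2000)]{Dave00}
H.~Davenport. \emph{Multiplicative Number Theory}. Springer, third edition, 2000.

\bibitem[Dickey and Terzoglou(2026)]{DiTe26}
E.~Dickey and A.~Terzoglou. The tournament equilibrium set is PSPACE-complete, even under
hereditary uniqueness. arXiv:2611.17312, 2026.

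\bibitem[D\"oring and Peters(2023)]{DoPe23}
M.~D\"oring and J.~Peters. Margin of victory for weighted tournament solutions. In
\emph{Proc.\ AAMAS}, 2023.

\bibitem[Downey and Fellows(1995)]{DoFe95}
R.~G. Downey and M.~R. Fellows. Parameterized computational feasibility. In \emph{Feasible
Mathematics II}. Birkh\"auser, 1995.

\bibitem[Dutta(1988)]{Dutt88}
B.~Dutta. Covering sets and a new Condorcet choice correspondence. \emph{Journal of Economic
Theory}, 44(1), 1988.

\bibitem[Faliszewski et~al.(2009)]{FHHR09}
P.~Faliszewski, E.~Hemaspaandra, L.~A. Hemaspaandra, and J.~Rothe. Llull and Copeland voting
computationally resist bribery and constructive control. \emph{Journal of Artificial
Intelligence Research}, 35, 2009.

\bibitem[Fisher and Ryan(1992)]{FiRy92}
D.~C. Fisher and J.~Ryan. Optimal strategies for a generalized ``scissors, paper, and stone''
game. \emph{American Mathematical Monthly}, 99(10), 1992.

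\bibitem[Laffond et~al.(1993)]{LLL93}
G.~Laffond, J.-F. Laslier, and M.~Le~Breton. The bipartisan set of a tournament game.
\emph{Games and Economic Behavior}, 5(1), 1993.

\bibitem[Landau(1953)]{Land53}
H.~G. Landau. On dominance relations and the structure of animal societies: III. The
condition for a score structure. \emph{Bulletin of Mathematical Biophysics}, 15, 1953.

\bibitem[Laslier(1997)]{Lasl97}
J.-F. Laslier. \emph{Tournament Solutions and Majority Voting}. Springer, 1997.

\bibitem[Papadimitriou and Yannakakis(1996)]{PaYa96}
C.~H. Papadimitriou and M.~Yannakakis. On limited nondeterminism and the complexity of the
V-C dimension. \emph{Journal of Computer and System Sciences}, 53(2), 1996.

\bibitem[Xia(2012)]{Xia12}
L.~Xia. Computing the margin of victory for various voting rules. In \emph{Proc.\ ACM EC},
2012.

\end{thebibliography}

\appendix

\section{Omitted Proofs from Section~\ref{sec:bp}}

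\subsection{Tournament Graphs}

We use three families of tournaments.

For odd $L$, the \emph{cyclone} $C_L$ has vertices $0,\dots,L-1$, and $i$ dominates
$i+1,\dots,i+\frac{L-1}2$ modulo $L$. Its equilibrium is uniform.

The \emph{nested tournament} $B_K$ is taken from \citet{BFC21}. The tournament $B_0$ consists
of a single vertex $a_0$. For $j\ge1$, $B_j$ is obtained from $B_{j-1}$ by adding vertices
$a_j$ and $b_j$ with $B_{j-1}\succ a_j\succ b_j\succ B_{j-1}$. By composition-consistency,
the equilibrium of $B_K$ gives probability $3^{-K}$ to $a_0$, and it gives the same
probability to $a_j$ and $b_j$ for each $j\in[K]$.

For a prime $M\equiv3\pmod4$, the \emph{Paley tournament} $P_M$ has vertex set $\F_M$ and
payoffs $H(u,v)=\chi(v-u)$, where $\chi$ is the quadratic character. For every $x\ge7$, there
is such a prime between $x$ and $2x$ \citep{Breu32}. It is classical that
$\sum_uH(u,v)=0$, and that $\sum_uH(u,v)H(u,v')$ equals $M-1$ if $v=v'$ and $-1$ otherwise.
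In particular, the equilibrium of $P_M$ is uniform. The two identities also give the
following lemma.

\begin{lemma}\label{lem:tilt}
Let $v\in\F_M$ and $\lambda_v(u)=(1+H(u,v))/M$. Then $\lambda_v$ is a probability
distribution with $\lambda_v(u)\le2/M$ for all $u$, and
\[
\sum_u\lambda_v(u)H(u,u')=\mathbf 1[u'=v]-\frac1M\qquad\text{for all }u'\in\F_M.
\]
\end{lemma}

Thus $\lambda_v$ wins against $v$ and is almost tied with every other vertex.

\subsection{Construction of the Tournament $T_{\varphi,k}$}

Let $\varphi$ be a formula with $\nu\ge3$ variables and $m$ clauses, each of which consists of
three literals on distinct variables. Let $k\ge1$ be an integer. Put $L=4\nu+1$ and $w=1/L$.
Choose a prime $M\equiv3\pmod4$ with $10^4L^4k\le M\le2\cdot10^4L^4k$, and let
\[
K=\lceil\log_3M\rceil\qquad\text{and}\qquad\eta=\frac{20k}M\le\frac1{500L^4}.
\]
A \emph{block} $Y$ is a copy of $P_M$. Its vertices are denoted by $(Y,u)$ with $u\in\F_M$.

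\paragraph{The core.}
We start with the cyclone $C_L$ and call its vertices \emph{positions}.
\begin{itemize}
\item Each position $i\in[\nu]$ is replaced by the pair $X_i$ consisting of the two literals
of the $i$th variable. The edge between them is oriented arbitrarily. We write
$X=\bigcup_iX_i$, and $\bar x$ for the negation of a literal $x$.
\item Each of the $3\nu$ positions $\nu+1,\dots,4\nu$ is replaced by a block. We call these
blocks \emph{plain}.
\item Position $0$ is replaced by $B_K$, and then each vertex of $B_K$ is replaced by a
block. These blocks keep the names $a_j$ and $b_j$.
\end{itemize}
The literals and the blocks of the core are its \emph{units}.

\paragraph{Tests.}
A \emph{test} is a function $\tau$ from the units to $\{-1,0,1\}$. For a distribution $q$, let
$\tau(q)=\sum_Y\tau(Y)q(Y)$, where $Y$ ranges over the units. We use the following tests. All
values that are not mentioned are $0$.
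\begin{enumerate}
\item[(T1)] For each position $j$: value $1$ on the units at position $j$, and $-1$ on the
units at position $j+1$ (modulo $L$).
\item[(T2)] The test $\tau^*$: value $1$ on $a_0,\dots,a_K$, and $-1$ on $b_1,\dots,b_K$.
\item[(T3)] For each clause: value $1$ on the negations of its three literals, and $-1$ on the
three literals themselves and on the block at position $4\nu$.
\item[(T4)] Two \emph{zero tests}, which vanish everywhere.
\end{enumerate}
Each test $\tau$ vanishes either on both literals of a variable or on neither. Let $J_\tau$ be
the set of variables on which it vanishes. Choose a set $O_\tau$ of $|J_\tau|$ plain blocks
on which $\tau$ vanishes, in such a way that the two zero tests receive disjoint sets. Let
$o_\tau$ take the value $1$ on the literals of the variables in $J_\tau$, the value $-1$ on
the blocks in $O_\tau$, and $0$ elsewhere.

The functions $\tau+o_\tau$ and $\tau-o_\tau$ take values in $\{-1,0,1\}$. They are nonzero on
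every literal and vanish on the same blocks. Since $\tau$ is nonzero on at most two plain
blocks, they vanish on at least $3\nu-\nu-2\ge2$ plain blocks.

\paragraph{Alarms.}
For each test $\tau$, we add two \emph{alarm blocks} $Z_\tau^+$ and $Z_\tau^-$. The vertices
of $Z_\tau^\pm$ dominate the units on which $\tau\pm o_\tau$ is $1$, and are dominated by the
units on which it is $-1$.

Two distinct blocks $Y$ and $Y'$ whose relation has not yet been defined are called
\emph{tied}. This applies to any two alarm blocks, and to $Z_\tau^\pm$ and a core block on
which $\tau\pm o_\tau$ vanishes. For tied blocks and $u\ne u'$, we set
$g((Y,u),(Y',u'))=H(u,u')$. For $u=u'$, core vertices dominate alarm vertices, and the edges
between alarm vertices are oriented arbitrarily.

\paragraph{The distinguished vertex.}
The vertex $d$ dominates the units at positions $1,\dots,2\nu$ and the blocks
$a_0,\dots,a_K$. It is dominated by all other vertices. Note that $d$ dominates all literals.
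This completes the definition of $T=T_{\varphi,k}$.

For a distribution $q$ on the vertices other than $d$, let $q_j$ be the total probability of
position $j$, and let $\alpha(q)$ be the total probability of the alarm blocks. Then
\begin{equation}\label{eq:d}
g(d,q)=\sum_{j=1}^{2\nu}(q_j-q_{j+2\nu})+\tau^*(q)-\alpha(q).
\end{equation}

\subsection{Properties of $T_{\varphi,k}$}

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then $d$ can be made a \bp\ winner by reversing at most $\nu$
edges.
\end{lemma}

\begin{proof}
Fix a satisfying assignment, and orient each pair $X_i$ from its true literal to its false
literal. Let $p$ be the equilibrium of the resulting core. By composition-consistency, every
position has probability $w$, the probability of each pair lies on its true literal, and $p$
is uniform within each block.

We have $o_\tau(p)=0$ for every test $\tau$. Tests of types (T1) and (T4) have $\tau(p)=0$.
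Furthermore, $\tau^*(p)=3^{-K}w\le w/M$. The test of a clause with $t\ge1$ true literals has
value $(3-t)w-tw-w\le0$. A core block $Y$ that is tied with an alarm block contributes
$-p(Y)/M$ to the payoff of each vertex of that alarm block. At least two plain blocks are of
this kind. Hence every alarm vertex earns at most $w/M-2w/M<0$ against $p$.

It follows that $p$ is the equilibrium of the entire tournament without $d$. By
\eqref{eq:d}, we have $g(d,p)=3^{-K}w>0$, and Lemma~\ref{lem:entry} shows that $d$ is a
winner.
\end{proof}

For the remainder of this subsection, let $T'$ be any tournament obtained from $T$ by
reversing at most $k$ edges, and let $q=p_{T'-d}$. We write $g$ for the payoffs in $T$ and
$g'$ for those in $T'$. Thus $g'(z,q)\le0$ for all $z\ne d$. Let $k_z$ be the number of
reversed edges at $z$, so that $\sum_zk_z\le2k$.

The next lemma rules out the concentration seen in Section~\ref{sec:examples}. The difficulty
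is that literals have large probability, so that reversing an edge to a literal has a large
effect. We overcome it by relying mainly on an alarm block for which such reversals can only
raise the payoff.

\begin{lemma}\label{lem:spread}
Every vertex that belongs to a block has probability at most $10/M$ under $q$.
\end{lemma}

\begin{proof}
Let $\mu$ be the largest probability of a block vertex, attained at $(Y,v)$. Choose a zero
test $\tau$ with $Y\notin O_\tau$, and denote the vertices of $Z_\tau^\pm$ by $z_u^\pm$.
Define
\[
\hat q(u)=\sum_{Y'\notin O_\tau}q(Y',u),\qquad
f(u)=\sum_{u'}H(u,u')\hat q(u'),\qquad
t=o_\tau(q),
\]
where $Y'$ ranges over core and alarm blocks. Then $\sum_u\hat q(u)\le1$ and
$\sum_uf(u)=0$. Every block outside $O_\tau$ is either equal to $Z_\tau^\pm$ or tied with it.
Therefore
\begin{equation}\label{eq:rows}
g(z_u^\pm,q)\ge f(u)\pm t-\hat q(u).
\end{equation}
In $T$, the vertex $z_u^-$ is dominated by all literals. Reversing an edge between $z_u^-$ and
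a literal thus cannot lower its payoff, and any other reversal lowers it by at most $2\mu$.
Since $g'(z_u^-,q)\le0$, we obtain
\begin{equation}\label{eq:minus}
g(z_u^-,q)\le2\mu k_{z_u^-}.
\end{equation}

We first bound $t$. Let $U$ be the set of all $u$ such that no edge at $z_u^+$ is reversed.
Then $|U|\ge M-2k$, and $g(z_u^+,q)\le0$ for $u\in U$. Sum \eqref{eq:rows} over the vertices
$z_u^+$ with $u\in U$ and the vertices $z_u^-$ with $u\notin U$. Together with
\eqref{eq:minus}, this yields
\[
(2|U|-M)\,t-1\le4k\mu.
\]
As $2|U|-M\ge M/2$, it follows that $t\le(2+8k\mu)/M$.

Now average \eqref{eq:rows} and \eqref{eq:minus} over the vertices $z_u^-$ with weights
$\lambda_v(u)$. By Lemma~\ref{lem:tilt}, we have
$\sum_u\lambda_v(u)f(u)\ge\hat q(v)-1/M\ge\mu-1/M$ and $\lambda_v(u)\le2/M$. Hence
\[
\mu-\frac1M-t-\frac2M\le\frac{8k\mu}M.
\]
Inserting the bound on $t$ gives $\mu\le(5+16k\mu)/M\le5/M+\mu/2$.
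\end{proof}

In particular, the reversed edges between a given vertex and block vertices change the payoff
of that vertex by at most $2k\cdot10/M=\eta$ in total.

\begin{lemma}\label{lem:tests}
Every test $\tau$ satisfies $\tau(q)\le\eta$.
\end{lemma}

\begin{proof}
Every vertex $z\ne d$ satisfies $g(z,q)\le g'(z,q)+2k_z\le2k_z$. Sum this inequality over the
$2M$ vertices of $Z_\tau^+$ and $Z_\tau^-$. The terms $\pm o_\tau(q)$ cancel. Since the columns
of $H$ sum to zero, the edges inside these two blocks and to blocks tied with them contribute
at least $-2$ in total. Therefore $2M\tau(q)-2\le4k$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $d\in\bp(T')$, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Put $\theta=2L\eta$ and $\zeta=4L^2\eta$. We proceed in four steps. The third is a
quantitative version of the equality case in the score inequalities of \citet{Land53}.

\paragraph{Step 1.}
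We show that the alarms have little probability and that all positions are almost equally
likely. By Lemma~\ref{lem:tests}, we have $q_j-q_{j+1}\le\eta$ all around the cyclone. Hence
$|q_i-q_j|\le L\eta$ for all positions $i$ and $j$.

Since $d$ dominates all literals in $T$, we have $g'(d,q)\le g(d,q)+\eta$. By
Lemma~\ref{lem:entry}, $g'(d,q)>0$. Using \eqref{eq:d} and $\tau^*(q)\le\eta$, we get
$0<2\nu L\eta+2\eta-\alpha(q)$. The average of the $q_j$ is $(1-\alpha(q))/L$, so
\begin{equation}\label{eq:calm}
\alpha(q)\le L^2\eta\qquad\text{and}\qquad|q_j-w|\le\theta\quad\text{for all positions }j.
\end{equation}

\paragraph{Step 2.}
For a literal $x$, let $h(x)=\sum_{y\in X}g'(x,y)q(y)$ be its payoff from the literals. Let
$\sigma_i=(\nu+1-2i)w$. We claim that
\begin{equation}\label{eq:score}
|h(x)-\sigma_i|\le\zeta\qquad\text{for all }x\in X_i\text{ with }q(x)>0.
\end{equation}
In the cyclone, position $i\in[\nu]$ dominates $\nu-i$ positions in $[\nu]$ and is dominated by
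$i-1$ of them. As the cyclone is regular, its payoffs against the positions outside $[\nu]$
sum to $-(\nu+1-2i)$. By \eqref{eq:calm}, the core blocks therefore contribute $-\sigma_i$ to
$g(x,q)$, up to an error of $L\theta$. The alarms contribute at most $L^2\eta$ in absolute
value, and the reversed edges to block vertices account for at most $\eta$. These errors add
up to at most $\zeta$. Since $q(x)>0$ implies $g'(x,q)=0$, the claim follows.

\paragraph{Step 3.}
We show that no pair contains two literals of probability at least $w/4$. For $0\le i\le\nu$,
let $X_{\le i}=X_1\cup\dots\cup X_i$ and $X_{>i}=X\setminus X_{\le i}$. Let $\beta_i$ be the sum
of $q(x)q(y)$ over all $x\in X_{\le i}$ and $y\in X_{>i}$ such that $y$ dominates $x$ in $T'$.
Payoffs within $X_{\le i}$ cancel, so
\[
\sum_{x\in X_{\le i}}q(x)h(x)=q(X_{\le i})\,q(X_{>i})-2\beta_i.
\]
By \eqref{eq:calm} and \eqref{eq:score}, and because $|\sigma_j|\le1$, the left-hand side is at
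least
\[
w\sum_{j\le i}\sigma_j-\nu\theta-\zeta=i(\nu-i)w^2-\nu\theta-\zeta.
\]
By \eqref{eq:calm}, we also have $q(X_{\le i})\,q(X_{>i})\le i(\nu-i)w^2+\nu\theta$. Hence
$2\beta_i\le2\nu\theta+\zeta\le2\zeta$.

Now let $x\in X_i$ with $q(x)\ge w/4$. The literals in $X_{>i}$ that dominate $x$ in $T'$ have
total probability at most $\beta_i/q(x)\le4L\zeta$. Likewise, the literals in $X_{\le i-1}$
that $x$ dominates in $T'$ have total probability at most $\beta_{i-1}/q(x)\le4L\zeta$. So the
contribution of $X\setminus X_i$ to $h(x)$ is within $16L\zeta$ of
$q(X_{>i})-q(X_{\le i-1})$, which in turn is within $\nu\theta\le\zeta$ of $\sigma_i$. The only
other term in $h(x)$ is $\pm q(\bar x)$. Comparing with \eqref{eq:score} gives
\[
q(\bar x)\le16L\zeta+2\zeta\le72L^3\eta<\frac w4.
\]

\paragraph{Step 4.}
Note that $\theta\le w/16$. Every pair has probability at least $w-\theta\ge w/2$. By Step~3,
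it therefore contains exactly one literal of probability at least $w/4$. Set these literals to
true. A false literal $x$ then satisfies $q(\bar x)-q(x)>w/2-\theta$. If all three literals
of some clause were false, the test of that clause would have value greater than
\[
3\Bigl(\frac w2-\theta\Bigr)-(w+\theta)\ge\frac w4>\eta,
\]
contradicting Lemma~\ref{lem:tests}. Thus the assignment satisfies $\varphi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bp-non}}

Membership in NP was noted in Section~\ref{sec:prelims}. For hardness, fix an integer $c$ with
$1/c\le\eps$ and $c/(c+5)>1-\eps$. Given $\varphi$, let $s=\nu+m$ and $k=s^c$, and construct
$T=T_{\varphi,k}$. It has $O(s+\log M)=O(s)$ blocks, each of size $M=O(s^4k)$. Hence
$k\le n=O(s^{c+5})$, and the construction takes polynomial time. We may assume that $s$ is
large enough to ensure $k\ge n^{1-\eps}$.

If $d\in\bp(T)$, then $\varphi$ is satisfiable by Lemma~\ref{lem:sound}. In this case we output
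the first example of Section~\ref{sec:examples}, in which the margin is $1$. Otherwise, we
output $T$ and the non-winner $d$. If $\varphi$ is satisfiable, then
$\mov_{\bp}(d,T)\le\nu\le n^\eps$ by Lemma~\ref{lem:complete}. If it is not, then
$\mov_{\bp}(d,T)>k\ge n^{1-\eps}$ by Lemma~\ref{lem:sound}. Taking $b=\nu$ shows that the
decision problem is NP-hard as well. \qed

\section{Omitted Proofs from Section~\ref{sec:mc}}

\subsection{Construction of the Tournament $U_{\varphi,k}$}

We reduce from satisfiability of CNF formulas in which the literals of each clause have
distinct variables, and any two clauses share at most one variable. This problem is NP-hard.
To see this, take a \textsc{3Sat} instance with distinct variables in each clause. For every
variable, introduce fresh copies $y_1,\dots,y_t$ with $t\ge3$, use a different copy for each
occurrence, and add the clauses $\bar y_i\lor y_{i+1}$ for all $i$ modulo $t$.

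Let $\varphi$ be such a formula with $\nu$ variables and $m$ clauses. Let $s=\nu+m$ and
$k\ge1$. Choose $r$ with $40k\le2^r<80k$, and a prime $M\equiv3\pmod4$ with
$10^5sk\le M\le2\cdot10^5sk$. The tournament $U_{\varphi,k}$ consists of a copy $P$ of $P_M$
and the following \emph{outer} vertices:
\begin{itemize}
\item the $2\nu$ literals;
\item a \emph{clause vertex} $(C,t)$ for every clause $C$ and every
$t\in\F_2^r\setminus\{0\}$;
\item two vertices $d$ and $d^*$.
\end{itemize}

\paragraph{Edges between outer vertices and $P$.}
Let $S_0\subseteq P$ be an interval of $\lfloor M/6\rfloor$ consecutive residues. The
P\'olya--Vinogradov inequality states that the sum of $\chi$ over any interval is at most
$\sqrt M\ln M$ in absolute value \citep[Chapter~23]{Dave00}. Since $M\ge10^5$, it follows that
every vertex of $P$ is dominated by at least
\[
\tfrac12\bigl(|S_0|-1-\sqrt M\ln M\bigr)\ge\frac M{20}\ge10k
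\]
members of $S_0$.

In $P\setminus S_0$, choose pairwise disjoint sets of size $2^r$: a set $S_x$ for each literal
$x$, a set $S_C$ for each clause $C$, and a set $S_d$. Their total size is at most
$240sk\le M/6$. Identify each $S_C$ with $\F_2^r$. An outer vertex $v$ dominates the following
set $D(v)\subseteq P$, and is dominated by the rest of $P$:
\begin{align*}
D(x)&=S_0\cup S_x\cup\textstyle\bigcup_{C\ni x}S_C &&\text{for a literal }x,\\
D(C,t)&=S_0\cup\{z\in S_C:\langle t,z\rangle=1\}&&\text{for a clause vertex }(C,t),\\
D(d)=D(d^*)&=S_0\cup S_d.
\end{align*}
Each of these sets has size at most $M/3$.

\paragraph{Edges among outer vertices.}
\begin{itemize}
\item The vertex $(C,t)$ dominates the negations of the literals in $C$, and is dominated by
all other literals.
\item If $x$ and $y$ are distinct literals of the same clause, then $x\succ\bar y$. This is
consistent, because two variables occur together in at most one clause.
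\item All literals dominate $d$ and $d^*$. Moreover, $d^*\succ d$, and
$d\succ(C,t)\succ d^*$ for all clause vertices.
\end{itemize}
The remaining edges are oriented arbitrarily. These include the edges between a literal and
its negation.

\subsection{Properties of $U_{\varphi,k}$}

\begin{lemma}\label{lem:mc-complete}
If $\varphi$ is satisfiable, then $d$ can be made a non-winner of \mc\ by reversing at most
$\nu$ edges.
\end{lemma}

\begin{proof}
Fix a satisfying assignment and let every true literal dominate its negation. Let $Q$ consist
of $P$, the literals, and $d^*$. Within $Q$, a clause vertex $(C,t)$ dominates only $D(C,t)$,
the vertex $d^*$, and the negations of the literals in $C$. A true literal of $C$ dominates
all of these as well as $(C,t)$, and thus covers $(C,t)$. Within $Q$, the vertex $d$ dominates
only $D(d)=D(d^*)$, so $d^*$ covers $d$. Hence $Q$ is a covering set. It contains the minimal
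covering set, but not $d$.
\end{proof}

Now let $U'$ be obtained from $U_{\varphi,k}$ by reversing at most $k$ edges.

\begin{lemma}\label{lem:mc-core}
The set $\mc(U')$ contains all but at most $8k$ vertices of $P$.
\end{lemma}

\begin{proof}
Let $p$ be the equilibrium of the restriction of $U'$ to $P$. Let $\mu=p(v)$ be its largest
probability, and let $k_u$ be the number of reversed edges at $u$. Then
$\sum_{u'}H(u,u')p(u')\le2\mu k_u$ for all $u\in P$. Averaging with weights $\lambda_v(u)$ and
applying Lemma~\ref{lem:tilt} gives $\mu-1/M\le8k\mu/M$. Thus $\mu\le1/(M-8k)$, and the support
of $p$ has at least $M-8k$ elements.

In $U'$, an outer vertex dominates at most $M/3+k$ vertices of $P$. Their total probability is
at most $(M/3+k)/(M-8k)<1/2$. So $p$ is the equilibrium of $U'$, and the lemma follows from
(M1).
\end{proof}

\begin{lemma}\label{lem:mc-sound}
If $d\notin\mc(U')$, then $\varphi$ is satisfiable.
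\end{lemma}

\begin{proof}
Let $Q=\mc(U')$. Say that an outer vertex $v$ is \emph{shielded} from a vertex $u$ if at least
$10k$ vertices $z\in P$ satisfy $v\succ z\succ u$ in $U_{\varphi,k}$. At most $8k$ of these
vertices lie outside $Q$, and at most $k$ of the paths contain a reversed edge. Hence $u$
cannot cover $v$ with respect to $Q$ in $U'$.

Because of $S_0$, every outer vertex is shielded from every vertex of $P$. Furthermore, for
distinct nonzero $t,t'\in\F_2^r$, exactly $2^{r-2}\ge10k$ points $z$ satisfy
$\langle t,z\rangle=1$ and $\langle t',z\rangle=0$. The definition of the sets $D(v)$ therefore
implies the following.
\begin{enumerate}
\item[(i)] A literal is shielded from all other vertices.
\item[(ii)] A clause vertex $(C,t)$ is shielded from all other vertices except the literals of
$C$.
\item[(iii)] The vertex $d$ is shielded from all other vertices except $d^*$.
\end{enumerate}

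Since $Q$ is a covering set, (i) shows that it contains all literals. Set a literal to true if
it dominates its negation in $U'$, and suppose that some clause $C$ is not satisfied. There are
$2^r-1>2k$ vertices $(C,t)$, so one of them is not incident to any reversed edge. For every
literal $x$ of $C$, this vertex satisfies $(C,t)\succ\bar x\succ x$ in $U'$, where
$\bar x\in Q$. Together with (ii), this means that no vertex covers $(C,t)$, and so
$(C,t)\in Q$. But $d\succ(C,t)\succ d^*$ in $U'$. By (iii), no vertex covers $d$, and thus
$d\in Q$. This contradicts the assumption, so the assignment satisfies $\varphi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mc-win}}

Membership in NP was noted in Section~\ref{sec:prelims}. For hardness, fix an integer $c$ with
$1/c\le\eps$ and $c/(c+1)>1-\eps$, let $k=s^c$, and construct $U=U_{\varphi,k}$. Then
$k\le n=O(s^{c+1})$, and we may assume that $s$ is large enough to ensure $k\ge n^{1-\eps}$.

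If $d\notin\mc(U)$, then $\varphi$ is satisfiable by Lemma~\ref{lem:mc-sound}. In this case we
output a three-cycle and one of its vertices, which is a winner with margin $1$. Otherwise, we
output $U$ and the winner $d$. By Lemmas~\ref{lem:mc-complete} and~\ref{lem:mc-sound}, its
margin is at most $\nu\le n^\eps$ if $\varphi$ is satisfiable, and greater than
$k\ge n^{1-\eps}$ if it is not. Taking $b=\nu$ shows that the decision problem is NP-hard as
well. \qed

\end{document}
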